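\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\tP}{\widetilde{\mathbf P}_N}
\newcommand{\tE}{\widetilde{\mathbf E}_N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ind}{\mathsf 1}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\tdc}{\widetilde\delta_c}
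\newcommand{\sa}{\mathsf a}
\newcommand{\eps}{\varepsilon}
\newcommand{\gl}{\lambda}

\title[Surface transition without the single-bead restriction]{Surface transition of a collapsed self-interacting walk along a hard wall: sharp asymptotics without the single-bead restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60K35; Secondary 82B41}
\keywords{Polymer collapse, wetting, prewetting, surface transition, Airy function}

\begin{document}

\begin{abstract}
We study the collapsed phase of the interacting partially directed self-avoiding walk above an attractive horizontal wall. Legrand and P\'etr\'elis established a surface transition for trajectories made of a single bead that returns to the wall, by bounding their partition function. We remove this restriction. For both the unrestricted and the single-bead partition functions we prove an asymptotic equivalent $CL^{-\alpha}\exp(\beta L+\Phi\sqrt L+\Psi L^{1/6})$, with explicit $\alpha,\Phi,\Psi$, in the desorbed regime, in the adsorbed regime and throughout the critical window. The unrestricted model has its surface transition on the conjectured curve, and only finitely many monomers lie outside its largest bead. Its surface free energy and its exponents nevertheless differ from those of the single-bead model.
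\end{abstract}

\maketitle

\section*{Notation}
We write $\N_0=\{0,1,2,\dots\}$, $a\vee b=\max(a,b)$ and $a^+=a\vee0$. The relation $a_L\sim b_L$ means $a_L/b_L\to1$. The letters $c,C$ denote positive constants, which may depend on the fixed parameters and change from line to line. The Airy function is $\Ai$. The largest zeros of $\Ai$ and $\Ai'$ are $\mathrm a_1\approx-2.338$ and $\mathrm a_1'\approx-1.019$.

\section{Introduction}

The interacting partially directed self-avoiding walk (IPDSAW) models a polymer in a poor solvent. When the self-attraction $\beta$ is large, a chain of $L$ monomers folds into a globule of diameter of order $\sqrt L$. Following \cite{F90}, we place the chain above a horizontal wall that rewards each contact by $\delta$. As long as the chain is collapsed, the wall does not affect the free energy. It acts on the term of order $\sqrt L$ in the logarithm of the partition function. A singularity of this term is called a \emph{surface transition}; see \cite{R02} for the physical background.

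The first rigorous treatment is due to Legrand and P\'etr\'elis \cite{LPa}. They located the collapsed phase, and then restricted the model to trajectories made of one \emph{bead} (a run of vertical stretches of alternating signs) ending on the wall. Their main result \cite[Theorem 3.2]{LPa} shows that this restricted model has a surface transition at an explicit point $\tdc(\beta)$. It determines the partition function up to bounded factors for $\delta>\tdc$, up to a factor $e^{o(L^{1/6})}$ for $\delta=0$, and up to a factor $e^{O(L^{1/6})}$ for $0<\delta\le\tdc$. Among the problems left open in \cite[Section 3.3.2]{LPa} are the following:
\begin{enumerate}
\item find sharp asymptotics for the area-penalized wetting model when $\delta\le\tdc$;
\item show that the unrestricted model has one macroscopic bead, and bound the remainder;
\item prove that the unrestricted model has a surface transition, conjecturally at $\tdc$.
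\end{enumerate}
Asymptotic equivalents and uniqueness of the macroscopic bead have since been obtained in two other geometries: without a wall in \cite{LPb}, and for a \emph{vertical} wall by Angot, P\'etr\'elis and Poisat \cite{APP} (outside a bounded set of parameters). In both cases the energy does not depend on the height of the chain, so one auxiliary random walk suffices. A horizontal wall requires two walks and couples successive beads through their heights. To our knowledge the three problems have remained open.

We solve them here. Theorem~\ref{th:main} gives an asymptotic equivalent of both partition functions in the whole interior of their collapsed phases, including a window of width $L^{-1/6}$ around $\tdc$. Theorem~\ref{th:geom} and Corollary~\ref{cor:contacts} describe typical trajectories. Proposition~\ref{prop:boundary} treats the upper boundary of the collapsed phase.

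Section~\ref{sec:model} defines the model and Section~\ref{sec:results} states the results. The two theorems and the corollary are proven in Section~\ref{sec:proof}, and Proposition~\ref{prop:boundary} in Section~\ref{sec:boundary}. Section~\ref{sec:tech} contains the analysis of the area-penalized wetting model and a local limit theorem. Appendix~\ref{app} collects elementary facts on wetting.

\section{Description of the model and phase diagram}\label{sec:model}

\subsection{The model}
A \emph{path} is a sequence $y=(y_0,\dots,y_n)$ in $\N_0$. It encodes a chain with vertical stretches $\ell_i=y_i-y_{i-1}$, each followed by a horizontal step. Its length, number of contacts and Hamiltonian are
\begin{gather*}
|y|=n+\sum_{i=1}^n|\ell_i|,\qquad Q(y)=\sum_{i=1}^n\ind_{\{y_i=0\}},\\
H(y)=\beta\sum_{i=1}^{n-1}\min(|\ell_i|,|\ell_{i+1}|)\ind_{\{\ell_i\ell_{i+1}<0\}}+\delta Q(y).
\end{gather*}
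Cutting $y$ at every $i$ with $\ell_i\ell_{i+1}\ge0$ decomposes it into \emph{beads}.

Let $\Omega_L^+$ be the set of paths with $y_0=0$ and $|y|=L$. Let $\Omega^\circ_L\subset\Omega_L^+$ consist of those that form one bead with non-zero stretches and end at $y_n=0$. For $\star\in\{+,\circ\}$ set
\[
Z^\star_{L,\beta,\delta}=\sum_{y\in\Omega^\star_L}e^{H(y)},\qquad \bP^\star_{L,\beta,\delta}(y)=e^{H(y)}/Z^\star_{L,\beta,\delta}.
\]
These are the unrestricted and single-bead models of \cite{LPa}, where $Z^\circ$ is written $Z^{\circ,+}$. The set $\Omega_L^\circ$ is empty for odd $L$, so \emph{$L$ is even whenever $\star=\circ$}.

\subsection{Phase diagram}
Put
\[
r=e^{-\beta/2},\qquad c_\beta=\frac{1+r}{1-r},\qquad p(k)=\frac{r^{|k|}}{c_\beta},\qquad \kappa=\frac r{(1-r)^2},\qquad g=\beta-\log c_\beta .
\]
The law $p$ on $\Z$ has variance $2\kappa$ and logarithmic moment generating function
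\begin{equation}\label{eq:L}
\cL(w)=-\log\big(1-\kappa(2\cosh w-2)\big)=\log\frac{(1-r)^2}{(1-re^w)(1-re^{-w})},\qquad |w|<\tfrac\beta2 .
\end{equation}
Let $\beta_c$ be the zero of the increasing function $\beta\mapsto g$. \emph{We assume $\beta>\beta_c$ throughout.} Define
\[
\tdc=-\log(1-r),\qquad u=u_\delta=\Big(\tfrac\beta2+\log(1-e^{-\delta})\Big)^+,\qquad h=h_\delta=\cL(u_\delta).
\]
Here $h_\delta$ is the free energy of the wetting model with increments $p$. It vanishes exactly when $\delta\le\tdc$. Define $\delta_c^+<\delta_c^\circ$ by $h_{\delta_c^+}=g$ and $h_{\delta_c^\circ}=2g$. By \cite[Theorem 2.2 and Proposition 3.1]{LPa}, the model $\star$ is collapsed, meaning that $L^{-1}\log Z^\star_{L,\beta,\delta}\to\beta$, if and only if $\delta\le\delta_c^\star$.

\section{Inside the collapsed phase: asymptotics of the partition functions}\label{sec:results}

\subsection{Three regimes}
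For $\delta<\delta_c^\circ$ define $v,s\in(0,\beta/2)$ by
\[
\cL(v)=g,\qquad \cL(s)=2g-h .
\]
Both are explicit by \eqref{eq:L}. When $\delta<\delta_c^+$ we have $u<v<s<2v$, the last inequality by strict convexity of $\cL$. With $J(t)=\int_0^tw\cL'(w)\,dw$, set
\begin{equation}\label{eq:K}
K^+=J(s)+2J(v)-J(u),\qquad K^\circ=2J(s),\qquad d^+=s,\qquad d^\circ=2s .
\end{equation}
For $\tau\in\R$ let $\mathrm a(\tau)$ be the largest zero of $\Ai'+\tau\Ai$. The identity $\Ai'(t)^2-t\Ai(t)^2=\int_t^\infty\Ai^2$ shows that $\Ai'/\Ai$ has negative derivative on $(\mathrm a_1,\infty)$, an interval that it maps onto $\R$. Hence $\mathrm a(\tau)>\mathrm a_1$ is a simple zero and is smooth in $\tau$. Moreover $\mathrm a(0)=\mathrm a_1'$ and $\frac{d\mathrm a}{d\tau}(0)=1/|\mathrm a_1'|$.

We distinguish the desorbed-collapsed, critical and adsorbed-collapsed regimes, and attach three numbers to each.
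\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|l|c|c|c}
regime & value of $\delta$ & $\sa$ & $\alpha^+$ & $\alpha^\circ$\\\hline
(DC) & $\delta\in[0,\tdc)$ fixed & $\mathrm a_1$ & $11/12$ & $5/4$\\
(Cr) & $e^\delta=e^{\tdc}+\tau\kappa^{2/3}(2K^\star/L)^{1/6}$, $\tau\in\R$ fixed & $\mathrm a(\tau)$ & $3/4$ & $11/12$\\
(AC) & $\delta\in(\tdc,\delta_c^\star)$ fixed & $0$ & $1/2$ & $3/4$
\end{tabular}
\end{center}
In (Cr), the symbols $u,h,s,K^\star,d^\star$ denote their values at $\tdc$, so that $u=h=0$. We write $u_\delta,h_\delta$ for the values at the actual $\delta$. The critical point itself is the case $\tau=0$.

\subsection{Main results}

\begin{theorem}\label{th:main}
Let $\beta>\beta_c$ and $\star\in\{+,\circ\}$. In each of the three regimes there is a constant $C^\star\in(0,\infty)$, depending on $\beta$ and on $\delta$ (on $\tau$ in {\rm(Cr)}), such that as $L\to\infty$
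\begin{equation}\label{eq:main}
Z^\star_{L,\beta,\delta}\sim\frac{C^\star}{L^{\alpha^\star}}\exp\Big(\beta L+\Phi^\star\sqrt L+\Psi^\star L^{1/6}\Big),
\end{equation}
where
\[
\Phi^\star=-\sqrt{2K^\star},\qquad \Psi^\star=\sa\,d^\star\kappa^{1/3}(2K^\star)^{-1/6}.
\]
\end{theorem}

\begin{theorem}\label{th:geom}
Consider the unrestricted model in any of the three regimes.
\begin{enumerate}
\item[(i)] For all large $L$ and all $k\ge0$,
\[
\bP^+_{L,\beta,\delta}\big(\text{at least $k$ monomers lie outside the largest bead}\big)\le Ce^{-c\sqrt k}.
\]
\item[(ii)] The final height satisfies $y_n/\sqrt L\to(g-h)/\sqrt{2K^+}>0$ in probability.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:contacts}
Let $\star\in\{+,\circ\}$. Under $\bP^\star_{L,\beta,\delta}$ the number of contacts behaves as follows.
\begin{enumerate}
\item[(i)] If $\delta<\tdc$, then $Q$ converges in law to a finite random variable with exponential tails.
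\item[(ii)] If $\delta=\tdc$, then $Q/L^{1/3}\to d^\star e^{\tdc}|\mathrm a_1'|^{-1}(2\kappa K^\star)^{-1/3}$ in probability.
\item[(iii)] If $\tdc<\delta<\delta_c^\star$, then $Q/\sqrt L\to\partial_\delta\Phi^\star>0$ in probability.
\end{enumerate}
\end{corollary}

The next statement completes the range $0\le\delta\le\delta_c^+$ for the unrestricted model.

\begin{proposition}\label{prop:boundary}
Let $\delta=\delta_c^+$ and $\pi(x)=e^{-2ux-\delta\ind_{\{x>0\}}}$. Then
\[
\lim_{L\to\infty}e^{-\beta L}Z^+_{L,\beta,\delta}=\frac{\sum_{x,x'\ge0}\pi(x)\pi(x')\,r^{|x-x'|}e^{u(x+x')}}{\sum_{x,x'\ge0}\pi(x)\pi(x')\,(1+|x-x'|)} .
\]
\end{proposition}

\begin{remark}\label{rem}
$\bullet$ From \eqref{eq:K} we get $\partial_hK^+=-(s+u)$ and $\partial_hK^\circ=-2s$. Also $h_{\tdc+t}\sim t^2/r$ as $t\downarrow0$. Thus $\Phi^+$ is constant on $[0,\tdc]$, analytic on $(\tdc,\delta_c^+)$, and
\[
\Phi^+(\tdc+t)-\Phi^+(\tdc)\sim\frac{s\,t^2}{r\sqrt{2K^+}}\qquad(t\downarrow0).
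\]
The unrestricted model therefore has exactly one surface transition. It is of second order and lies on the curve conjectured in \cite{LPa}.

$\bullet$ For $\star=\circ$, Theorem~\ref{th:main} confirms the conjecture of \cite[Remark 3.4]{LPa} that the $L^{1/6}$ term found at $\delta=0$ persists for all $\delta<\tdc$. It does not persist at $\tdc$, where $\mathrm a_1'$ replaces $\mathrm a_1$. Corollary~\ref{cor:contacts}(i) improves the bound $O(L^{1/6})$ of \cite[Corollary 3.3]{LPa}. That corollary already contains (iii) for $\star=\circ$.

$\bullet$ One has $\Phi^+>\Phi^\circ$ for all $\delta<\delta_c^+$. Indeed $J$ is a strictly convex function of $\cL$ and $2\cL(v)=\cL(s)+\cL(u)$, so $2J(v)<J(s)+J(u)$. The two models share their critical curve but not their surface free energy. Theorem~\ref{th:geom}(ii) gives the reason: the bead of the unrestricted model does not come back to the wall.
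\end{remark}

\subsubsection{Discussion}
The following picture guides the proof but is not used in it. The upper and lower envelopes of a bead behave as random walks whose increments are exponentially tilted. The tilts vary at speed $\gl=\sqrt{2K^\star/L}$, the Lagrange multiplier of the area. In the unrestricted model, the tilt of the upper envelope decreases from $s$ to $-v$. The lower envelope follows the wall for $(s+u)/\gl$ steps and then leaves it, with a tilt increasing from $u$ to $v$. The right-hand side of the globule thus has the shape of a crystal resting on a substrate \cite{W67}, while its left corner is held at the origin. The $L^{1/6}$ term comes from the part of the lower envelope that follows the wall.

We use the random-walk representation of \cite{NP} in the two-envelope form of \cite{LPa}. The inhomogeneous tilt and its local limit theorem go back to \cite{DH,CNP}. Treating the alternation of signs as a constraint felt only near the two ends is as in \cite{LPa,LPb}. Airy functions are classical in prewetting \cite{AS,ISV}. The area-penalized wetting model with geometric increments was solved by $q$-series in \cite{OP}, and the contour integral in Section~\ref{sec:tech} is of the kind introduced in \cite{P95}. The main additional ingredients are the following. Proposition~\ref{prop:env} gives equivalents for that model, including the case where its endpoint is pulled away from the wall. Proposition~\ref{prop:one} uses a rearrangement to exclude several large beads, one of which could otherwise lift the next away from the wall.

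\subsubsection{Open problems}
We do not compute the constants $C^\star$ in closed form. We treat neither the line $\beta=\beta_c$ nor the single-bead model at $\delta=\delta_c^\circ$. The fourth problem of \cite{LPa}, on adsorption in the extended phase, is not addressed.

\section{Proof of Theorems~\ref{th:main} and~\ref{th:geom}}\label{sec:proof}

The proof has seven steps. Steps 1 to 3 set up the representation and the estimates on a single envelope. Steps 4 and 5 give the asymptotics of one bead, which settles the case $\star=\circ$. Step 6 shows that one bead contains almost all monomers, and Step 7 sums over the rest of the path. We write
\[
\cZ^\star_L=L^{-\alpha^\star}\exp(\Phi^\star\sqrt L+\Psi^\star L^{1/6}),\qquad\gamma^\star=2\alpha^\star-\tfrac32 .
\]
In (Cr) we allow $\tau$ to depend on $L$. All bounds are then uniform for bounded $\tau$, and all limits hold when $\tau$ converges.

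\subsection{Step 1: random-walk representation}
For a path $y$ put $\omega(y)=e^{H(y)-\beta|y|}$, $y_{-1}=y_0$, $y_{n+1}=y_n$ and $V(y)=\sum_{i=0}^n|y_{i+1}-y_{i-1}|$. Since $2\min(|a|,|b|)\ind_{\{ab<0\}}=|a|+|b|-|a+b|$,
\begin{equation}\label{eq:weight}
\omega(y)=e^{-\beta n}r^{V(y)}e^{\delta Q(y)}=c_\beta\,e^{-gn}e^{\delta Q(y)}\prod_{i=0}^np(y_{i+1}-y_{i-1}).
\end{equation}
When a path is cut between two beads, $\omega$ is multiplicative and $V$ is additive. Moreover
\begin{equation}\label{eq:V}
2|\ell_i|\le V,\qquad |y_i-y_0|\le V,\qquad 2|y_n-y_0|\le V,\qquad |y|\le n(1+V)\le(n+V)^2 .
\end{equation}

For $X=(X_0,\dots,X_k)$ write $A(X)=\sum_{j=1}^kX_j$, $Q(X)=\sum_{j=1}^k\ind_{\{X_j=0\}}$ and $\bP(X)=\prod_jp(X_j-X_{j-1})$. Expectation for this walk started at $x$ is denoted by $\bE_x$.

Choose a sign $e_1$ and put $e_2=(-1)^ne_1$. If $e_1=1$, let $S$ be the odd-indexed subsequence of $(y_{-1},\dots,y_{n+1})$ and $I$ the even-indexed one. If $e_1=-1$, exchange them. Both go from $y_0$ to $y_n$, and the product in \eqref{eq:weight} equals $\bP(S)\bP(I)$. Their numbers of steps satisfy $N_S+N_I=n+1$ and $N_S-N_I=(e_1+e_2)/2$. Finally,
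\begin{equation}\label{eq:area}
\sum_{i=1}^ne_1(-1)^{i-1}\ell_i=2A(S)-2A(I)-e_1y_0-e_2y_n .
\end{equation}
We call $y$ a \emph{bead of type} $e=(e_1,e_2)$ if every term on the left of \eqref{eq:area} is positive. In that case the left side equals $|y|-n$ and $Q(y)=Q(I)$. The condition $S\ge0$ then follows from $I\ge0$.

\subsection{Step 2: a priori bounds}
For $\gl\ge0$, $x,z\in\N_0$ and $0\le w<\beta/2$, define
\[
W_n(x,z;\gl)=\bE_x\big[e^{\delta Q(X)-\gl A(X)}\ind_{\{X\ge0,\,X_n=z\}}\big],\qquad G_n(x;\gl,w)=\sum_{z\ge0}W_n(x,z;\gl)e^{wz},
\]
where $X$ has $n$ steps. The following bound is proven in Appendix~\ref{app}.

\begin{lemma}\label{lem:G}
Uniformly in $n,x,\gl,w$ and in bounded $\delta$,
\[
G_n(x;\gl,w)\le C(n+1)\exp\Big((w-n\gl)^+x+\sum_{j=1}^n\cL\big((w-j\gl)\vee u_\delta\big)\Big).
\]
\end{lemma}

\begin{lemma}\label{lem:tails}
If $\delta<\delta_c^+$ and $0\le b<2v$, there is $c>0$ such that
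\[
\sum_{y:\,y_0=0}\omega(y)\,e^{by_n+c(n+V)}<\infty,\qquad \sup_{x\ge0}\sum_{y:\,y_0=x}\omega(y)\,e^{c(n+V)}<\infty ,
\]
where the sums run over paths of all lengths. For $\delta<\delta_c^\circ$, the second bound holds for the sum over beads of any given type.
\end{lemma}

\begin{proof}
Fix $n$ and first take $c=0$. Use \eqref{eq:weight} and $Q(y)\le Q(S)+Q(I)$, and share the factor $e^{by_n}$ equally between the endpoints of $S$ and $I$. Then drop the condition that these endpoints agree. By Lemma~\ref{lem:G} with $\gl=0$, the two sums are at most $C(n+1)^2e^{-(g-\cL(u\vee\frac b2))n}$ and $C(n+1)^2e^{-(g-h)n}$. For beads only $I$ is rewarded, which gives $C(n+1)e^{-(g-h/2)n}$. All three bounds decay exponentially.

With an extra factor $e^{c_0V}$, where $c_0+b/2<\beta/2$, the sums at fixed $n$ are at most $C^{n+1}$, by \eqref{eq:weight} and \eqref{eq:V}. H\"older's inequality between the two estimates gives the claim.
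\end{proof}

The weights increase with $\delta$, so the lemma also applies in (Cr). Now put
\[
v^+=v,\qquad v^\circ=s,\qquad T^\star=s+v^\star,\qquad R^+=\int_u^v(\cL-h),\qquad R^\circ=0 .
\]
From $\int_0^t\cL=t\cL(t)-J(t)$ we obtain
\begin{equation}\label{eq:Kid}
K^\star=T^\star\cL(s)-\int_{-v^\star}^s\cL-R^\star .
\end{equation}
The next lemma measures the cost for the two envelopes to meet. Let
\[
D(w,w')=2g-\cL(w)-\cL(w'\vee u).
\]
Then $D(w,w)$ equals $\cL(s)-\cL(w)$ for $w\le u$, and $2(g-\cL(w))$ for $w\ge u$. Hence, for $\delta<\delta_c^+$,
\begin{equation}\label{eq:D}
D(w,w)>0\qquad\text{for all }w\in(-s,v).
\end{equation}

\begin{lemma}\label{lem:meet}
Consider any regime with $\star=+$ and fix $x$. Let $S$ and $I$ have $N_S\to\infty$ and $N_I=O(N_S)$ steps. Assume $\gl N_S\to T^+$ and $v'\to v$. There are $\theta_0,C_0>0$ such that, uniformly in $\theta\in[0,\theta_0]$, $j\le N_S$ and $j'\le N_I$,
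\begin{multline*}
\bE_x\big[e^{\gl A(S)-vS_{N_S}-\theta S_j}\big]\;\bE_x\big[e^{\delta Q(I)-\gl A(I)+v'I_{N_I}+\theta I_{j'}}\ind_{\{I\ge0\}}\big]\\
\le\exp\Big(2gN_S+h(N_I-N_S)-\frac{K^++\theta D(w,w')-C_0\theta^2}\gl+o(N_S)\Big),
\end{multline*}
where $w=v-\gl(N_S-j)$ and $w'=v-\gl(N_I-j')$.
\end{lemma}

\begin{proof}
The logarithm of the first factor is $\sum_i\cL(\gl(N_S-i+1)-v-\theta\ind_{\{i\le j\}})$. By Taylor's formula it is at most
\[
\frac1\gl\Big[\int_{-v}^s\cL-\theta\big(\cL(s)-\cL(w)\big)+C\theta^2\Big]+o(N_S).
\]
For the second factor, apply Lemma~\ref{lem:G} on $[j',N_I]$ and then on $[0,j']$. The terminal tilt in the second application is at most $(w'\vee u)+\theta+o(1)$. The logarithm is therefore at most
\[
hN_I+\frac1\gl\Big[\int_{w'\vee u}^v(\cL-h)+\int_u^{(w'\vee u)+\theta}(\cL-h)\Big]+o(N_S).
\]
The bracket is at most $R^++\theta(\cL(w'\vee u)-h)+C\theta^2$. Add the two bounds and use \eqref{eq:Kid} and $\cL(s)=2g-h$.
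\end{proof}

\subsection{Step 3: the area-penalized wetting model}
Define
\begin{equation}\label{eq:phi}
\phi(x)=\begin{cases}1+(e^{\tdc}-e^\delta)x/\kappa,&\delta\le\tdc,\\ e^{-ux},&\delta\ge\tdc,\end{cases}
\qquad \widetilde p(x,z)=e^{-h+\delta\ind_{\{z=0\}}}p(z-x)\frac{\phi(z)}{\phi(x)} .
\end{equation}
By Appendix~\ref{app}, $\widetilde p$ is a Markov kernel on $\N_0$. In (Cr), $\phi\equiv1$ and $\widetilde p$ are taken at $\tdc$. Put
\[
\tau_\gl=(e^\delta-e^{\tdc})(\kappa^2\gl)^{-1/3},
\]
and let $\sa_\gl$ be $\mathrm a_1$ in (DC), $\mathrm a(\tau_\gl)$ in (Cr), and $0$ in (AC). In the next statement, (Cr) means that $\tau_\gl$ has a finite limit, and (AC) allows any fixed $\delta>\tdc$.

\begin{proposition}\label{prop:env}
Let $\gl\to0$ and $\gl n\to T\in(0,\infty)$. In each regime, for fixed $x,z\in\N_0$,
\begin{equation}\label{eq:W}
W_n(x,z;\gl)\sim C_1\,\gl^{\gamma^\circ}\phi(x)\phi(z)e^{\delta\ind_{\{z=0\}}}\exp\big(hn+\sa_\gl\kappa^{1/3}\gl^{2/3}n\big).
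\end{equation}
If moreover $w$ converges to a point of $(u,\min(T,\beta/2))$, then
\begin{equation}\label{eq:Gsharp}
G_n(x;\gl,w)\sim C_2\,\gl^{\gamma^+}\phi(x)\exp\Big(hn+\frac1\gl\int_u^w(\cL-h)+\sa_\gl\kappa^{1/3}\gl^{2/3}\Big(n-\frac w\gl\Big)\Big).
\end{equation}
The constants $C_1,C_2>0$ depend only on $\beta$, $T$ and the limits of $\delta$, $w$ and, in {\rm(Cr)}, $\tau_\gl$. If $\phi(x)$ is replaced by $C(1+x)$, the right sides are upper bounds for all $x\ge0$ simultaneously.
\end{proposition}

The proof is in Section~\ref{sec:env}. As the statement holds along arbitrary sequences, the resulting bounds are locally uniform in the parameters. Taking $x=z=0$ and $\gl=T/n$ in \eqref{eq:W} answers problem (1) of the introduction.

We also need a local limit theorem, in the spirit of \cite{DH} and \cite[Proposition 6.1]{CNP}. A short proof is given in Section~\ref{sec:llt}. A variable \emph{has tilt} $w$ if its law is $p(k)e^{wk-\cL(w)}$.

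\begin{lemma}\label{lem:llt}
Let $X$ start from a fixed point and have $k$ independent increments, with tilts $w_1,\dots,w_k$ in a fixed compact subset of $(-\beta/2,\beta/2)$. Let $Y=(A(X),X_k)$. Then $\sup_a\bP(Y=a)\le Ck^{-2}$. If $\max_j|w_j-f(j/k)|\to0$ for a continuous $f$, then uniformly in $a\in\Z^2$
\[
k^2\,\bP(Y=a)=\mathfrak g\Big(\frac{a_1-\bE Y_1}{k^{3/2}},\frac{a_2-\bE Y_2}{k^{1/2}}\Big)+o(1),
\]
where $\mathfrak g$ is a non-degenerate centered Gaussian density determined by $f$.
\end{lemma}

\subsection{Step 4: one bead with given horizontal extension}
We drop the superscript $\star$ from $K,T,R,d,\gamma$. For $\star=+$, let $B^e_{L,N}(x)$ be the total weight $\omega$ of the beads of type $e$ and length $L$ that start at $x$ and have $N_I=N$. For $\star=\circ$ use the same definition with $x=0$, $e=(1,1)$ and the extra condition $y_n=0$.

In this step $N/\sqrt L$ stays in a compact subset of $(0,\infty)$. Set
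\[
\gl=T/N,\qquad w=v-e_2\gl/2,\qquad N_L=T\sqrt{L/(2K)} .
\]
Under $\tP$, let $S$ and $I$ be independent and start at $x$, with laws proportional to
\[
\bP(S)\,e^{\gl A(S)-v^\star S_{N_S}}\qquad\text{and}\qquad \bP(I)\,e^{\delta Q(I)-\gl A(I)}\ind_{\{I\ge0\}}\times\begin{cases}e^{wI_N},&\star=+,\\ \ind_{\{I_N=0\}},&\star=\circ.\end{cases}
\]
Call the normalizing constants $Z^S$ and $Z^I$. The increments of $S$ are independent, and the $j$-th has tilt $\gl(N_S-j+1)-v^\star=s-\gl j+O(\gl)$. With $n=N+N_S-1$, let
\[
\cE=\big\{S_{N_S}=I_N,\ \ 2A(S)-2A(I)=L-n+e_1x+e_2I_N\big\}.
\]
Let $\cS=\bigcap_{i=1}^n\cS_i$, where $\cS_i$ is the event that the $i$-th term in \eqref{eq:area} is positive. Thus $\cS_i=\{S_j>I_{j'}\}$, where $\{j,j'\}=\{\lfloor i/2\rfloor,\lceil i/2\rceil\}$. By Step 1,
\[
B^e_{L,N}(x)=c_\beta\,e^{-gn}e^{-\frac\gl2(L-n+e_1x)}\,Z^SZ^I\;\tP(\cE\cap\cS).
\]
The trapezoidal rule gives $\log Z^S=(s+O(\gl))x+\gl^{-1}\int_{-v^\star}^s\cL+\mathrm{const}+o(1)$, and $Z^I$ is given by Proposition~\ref{prop:env}. Using \eqref{eq:Kid}, we obtain
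\begin{equation}\label{eq:BLN}
B^e_{L,N}(x)=M^e_N(x)\,\gl^{\gamma}\exp\Big(-\frac{\gl L}2-\frac K\gl+\sa_\gl\,d\,\kappa^{1/3}\gl^{-1/3}\Big)\,\tP(\cE\cap\cS).
\end{equation}
For each $b>s$ and large $L$, $M^e_N(x)\le Ce^{bx}$ for all $x$. For fixed $x$, $M^e_N(x)$ has a positive limit when $N\sim N_L$.

\begin{lemma}\label{lem:local}
One has $\tP(\cE\mid I)\le CN^{-2}$, uniformly in $x$. For fixed $x$ and $z\in\R$, and $N=\lfloor N_L+z\sqrt{N_L}\rfloor$, the quantity $N^2\,\tP(\cE\cap\cS)$ converges. The limit is positive if $x=0$ and $e=(1,1)$.
\end{lemma}

\begin{proof}
Given $I$, the event $\cE$ prescribes $(A(S),S_{N_S})$, so the first claim follows from Lemma~\ref{lem:llt}. The same bound holds if we condition in addition on all increments of $S$ outside a block of at least $N/3$ consecutive ones.

\smallskip\noindent\emph{(a) Only the two ends matter for $\cS$.} We show that, for fixed $x$ and large $N$,
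\begin{equation}\label{eq:sep}
\tP(\cE\cap\cS_i^c)\le CN^{-2}e^{-c\min(i,n-i)},\qquad 1\le i\le n .
\end{equation}
Let $\eta,\theta>0$ be small. Suppose first that $i\le\eta N$ if $\star=+$, and that $i\le n/2$ if $\star=\circ$. From the tilts of $S$ we get $\tE[e^{-\theta S_j}]\le e^{-c\theta j}$, with $c$ independent of $\theta$. The Markov property at time $j'$, Proposition~\ref{prop:env} and Lemma~\ref{lem:G} give
\[
\tE[e^{\theta I_{j'}}]\le Ce^{-(h+o(1))j'}\sum_{x'}W_{j'}(x,x';0)(1+x')e^{\theta x'}\le C_\theta(j'+1)e^{(C\theta^2+o(1))j'}.
\]
Here we used $1+x'\le C_\theta e^{\theta x'}$ and $\cL(2\theta\vee u)-h\le C\theta^2$. Hence $\tP(\cS_i^c)\le Ce^{-ci}$. The event $\cS_i^c$ does not involve the last third of the increments of $S$, so \eqref{eq:sep} follows. For $\star=\circ$, the measure $\tP(\cdot\cap\cE)$ is invariant under time reversal, which covers the remaining $i$.

Let now $\star=+$ and $n-i\le\eta N$, and put $k=N-j'$. On $\cE$, the event $\cS_i^c$ coincides with $\{S_{N_S}-S_j\ge I_N-I_{j'}\}$. This does not involve the first third of the increments of $S$. The last increments of $S$ have tilts close to $-v$, so $\tE[e^{\theta(S_{N_S}-S_j)}]\le Ce^{-c\theta k}$. We may assume that $w-\theta-k\gl\ge(u+v)/2$. Lemma~\ref{lem:G} on the last $k$ steps and then \eqref{eq:Gsharp} give
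\[
\tE[e^{-\theta(I_N-I_{j'})}]\le C(k+1)\exp\Big(\frac1\gl\int_{w-k\gl}^w\cL\Big)\frac{G_{N-k}(x;\gl,w-k\gl)}{G_N(x;\gl,w)}\le C(k+1).
\]
So \eqref{eq:sep} holds in this range too. For $\eta N<i<n-\eta N$, we have $\tP(\cS_i^c)\le\tE[e^{\theta(I_{j'}-S_j)}]\le e^{-cN}$ for small $\theta$. This follows from Lemma~\ref{lem:meet}, \eqref{eq:D} and $Z^SZ^I=e^{2gN-K/\gl+o(N)}$. The proof of \eqref{eq:sep} is complete.

\smallskip\noindent\emph{(b) The lower envelope.} Fix $m\ge2$. By Proposition~\ref{prop:env}, $(I_1,\dots,I_m)$ converges in law to the first $m$ steps of the chain $\widetilde p$. Put
\[
U_N=\Big(\frac{A(I)-R/\gl^2}{N^{3/2}},\ \frac{I_N-(\cL(s)-\cL(v^\star))/\gl}{N^{1/2}}\Big).
\]

Let $\star=+$, so that $\cL(s)-\cL(v)=\cL(v)-h$. Given $I_1,\dots,I_m$, the Laplace transform of $U_N$ is obtained from \eqref{eq:Gsharp} by changing $\gl$ by $O(N^{-3/2})$ and $w$ by $O(N^{-1/2})$. The term containing $\sa_\gl$ changes by $O(N^{-1/6})$. A second-order expansion of $\gl^{-1}\int_u^w(\cL-h)$ then shows that $U_N$ converges in law to a Gaussian vector $U$. The law of $U$ does not depend on the conditioning.

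For fixed $k$ and $x'$, Lemma~\ref{lem:G} and $R^+>0$ give
\[
\tP(I_{N-k}\le x')\le C\,G_{N-k}(x;\gl,0)/G_N(x;\gl,w)\to0 .
\]
The wall is therefore not felt during the last $k$ steps. Given the past, the last $k$ increments converge in total variation to independent variables of tilt $v$. They change $U_N$ by $o(1)$ in probability. Take $k=m+m'$ and let $m'\to\infty$ after $N\to\infty$. The first $m'$ of these increments make the parity of $I_N$ asymptotically uniform. Hence the first $m$ steps, the last $m$ increments, the vector $U_N$ and the parity of $I_N$ are asymptotically independent.

Let $\star=\circ$. The same perturbation of $\gl$ in \eqref{eq:W} shows that $U_N\to U:=0$. By \eqref{eq:W} again, the last $m$ steps of $I$, read backwards, converge to an independent copy of the chain $\widetilde p$ started at $0$.

\smallskip\noindent\emph{(c) Conclusion.} On $\cE$, the event $\bigcap_{i\le m}(\cS_i\cap\cS_{n+1-i})$ coincides with an event $\cS^{(m)}$ that depends only on the first $m$ and last $m$ increments of $S$ and $I$. By (b), $\tP(\cS^{(m)})$ has a limit $\rho_m$, and $\rho_m$ decreases to some $\rho\ge0$. By \eqref{eq:Kid},
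\[
\tE[A(S)]=(K+R)/\gl^2+O(N),\qquad \tE[S_{N_S}]=(\cL(s)-\cL(v^\star))/\gl+O(1).
\]
Also $N^{-3/2}(L/2-K/\gl^2)\to-2Kz/T^2$. The value of $A(S)$ prescribed by $\cE$ is an integer exactly when $I_N\equiv L-n-x$ modulo $2$, which always holds if $\star=\circ$. Condition on $I$ and on the $2m$ extreme increments of $S$, and apply Lemma~\ref{lem:llt} to the other increments. With (b) this gives
\[
N^2\,\tP(\cE\cap\cS^{(m)})\longrightarrow\chi\,\rho_m\,\bE\big[\mathfrak g\big(U-(2Kz/T^2,0)\big)\big],
\]
where $\chi=1/2$ if $\star=+$ and $\chi=1$ if $\star=\circ$. Letting $m\to\infty$ and using \eqref{eq:sep} proves the convergence, with $\rho$ in place of $\rho_m$.

The number $\rho$ is a product of two probabilities, one for each end. Each is the probability that the limiting pair of walks satisfies all the sign constraints. The exponential bounds in (a) pass to the limit, so almost surely only finitely many constraints fail. If $e=(1,1)$, all of them can be restored by enlarging the first jump of $S$ (at the right end, of the reversed $S$). This jump is unbounded and independent of everything else. Hence $\rho>0$.
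\end{proof}

\subsection{Step 5: summing over the horizontal extension}
Let $B^e_L(x)=\sum_NB^e_{L,N}(x)$. By Lemma~\ref{lem:tails}, beads with $n+V>M\sqrt L$ have total weight at most $Ce^{-cM\sqrt L}$, uniformly in $x$. This is $o(\cZ^\star_L)$ for large $M$. By \eqref{eq:V}, the other beads have $N\in[\sqrt L/(3M),M\sqrt L]$. We have the identity
\[
\frac{\gl L}2+\frac K\gl=\sqrt{2KL}+\frac{K(N-N_L)^2}{TN}.
\]
In this range of $N$ we also have
\[
\sa_\gl\,d\,\kappa^{1/3}\gl^{-1/3}=\Psi^\star L^{1/6}+O\big(|N-N_L|L^{-1/3}\big);
\]
in (Cr), note that $\tau_\gl=\tau$ when $N=N_L$. Insert these expansions in \eqref{eq:BLN} and write the sum over $N$ as an integral over $z=(N-N_L)/\sqrt{N_L}$. By Lemma~\ref{lem:local}, the normalized integrand converges pointwise and is dominated by $Ce^{bx-cz^2}$. The polynomial factor is $N_L^{1/2-2-\gamma}$, a constant multiple of $L^{-\alpha^\star}$. Therefore
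\begin{equation}\label{eq:bead}
\frac{B^e_L(x)}{\cZ_L^\star}\to k^e(x)\in[0,\infty),\qquad k^{(1,1)}(0)>0,\qquad B^e_L(x)\le Ce^{bx}\cZ_L^\star .
\end{equation}
For each $b>s$, the last bound holds for large $L$ and all $x$. This proves Theorem~\ref{th:main} for $\star=\circ$.

For $\star=+$ we record one more consequence. Since $U_N$ is tight and $\tP(\cE\mid I)\le CN^{-2}$, for fixed $x$ and $\eta>0$,
\begin{equation}\label{eq:end}
\text{beads with }\Big|\frac{y_n}{\sqrt L}-\frac{g-h}{\sqrt{2K^+}}\Big|>\eta\text{ contribute }o(\cZ^+_L)\text{ to }B^e_L(x).
\end{equation}

\subsection{Step 6: there is only one macroscopic bead}
In Steps 6 and 7 we take $\star=+$.

\begin{proposition}\label{prop:one}
For each $\eps\in(0,\frac12)$ there is $c>0$ such that, for large $L$, the paths of $\Omega_L^+$ with no bead longer than $(1-\eps)L$ have total weight at most $e^{-(\sqrt{2K}+c)\sqrt L}$.
\end{proposition}

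\begin{proof}
By Lemma~\ref{lem:tails} we may assume $n+V\le M\sqrt L$, for a large fixed $M$. Let $\eta\in(0,\frac1{12M})$, to be chosen last, and $m=\lceil M/\eta\rceil+2$. We transform the path into two walks to which Lemma~\ref{lem:meet} applies.

\smallskip\noindent\emph{Sorting the envelopes.} The bead containing the middle monomer leaves at least $\eps L/2$ monomers on one of its sides. Cut the path at that end of the bead, and call this cut \emph{marked}. By \eqref{eq:V}, there are at least $\eps\sqrt L/(2M)$ stretches on each side of it. Cut also at both ends of every bead containing a stretch longer than $\eta\sqrt L$. Each such bead contributes at least $2\eta\sqrt L$ to $V$, so we obtain at most $m$ pieces.

For a piece that is one of these beads, let $e_1$ be the sign of its first stretch. For any other piece take $e_1=1$. Step 1 splits each piece into two walks with common endpoints. Concatenate the walks $S$ of all pieces, and likewise the walks $I$. This gives non-negative walks $S$ and $I$ from $0$, with a common endpoint and $|N_S-N_I|\le m$. By \eqref{eq:weight},
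\begin{equation}\label{eq:sorted}
\omega(y)\le C^me^{-2gN_S}\,\bP(S)e^{\delta Q(S)}\,\bP(I)e^{\delta Q(I)} .
\end{equation}
Sum \eqref{eq:area} over the pieces. Only stretches of length at most $\eta\sqrt L$ can receive the wrong sign, and all heights are at most $M\sqrt L$. Thus
\[
A(S)-A(I)\ge L/2-\eta ML-O(\sqrt L).
\]
The marked cut provides times $t,j'$ with $S_t=I_{j'}$, $|t-j'|\le m$ and $\min(t,N_S-t)\ge\eps\sqrt L/(5M)$.

\smallskip\noindent\emph{Detaching $S$ from the wall.} Erase from $S$ every completed excursion from $0$ of height at most $\eta\sqrt L$, including the steps from $0$ to $0$. Let $\widehat S$ be the remaining walk, $N$ its number of steps, and $N_0=N_S-N$. Then $Q(\widehat S)\le m$, and the erased steps form at most $m+1$ non-negative bridges. Given their lengths, these bridges have total weight at most $C^me^{h_\delta N_0}$, by \eqref{eq:Wbound}. The erased area is at most $\eta ML$. So for large $L$ there is $j\in[t-N_0,t]$ such that
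\begin{equation}\label{eq:three}
A(\widehat S)-A(I)\ge\big(\tfrac12-3\eta M\big)L,\qquad \widehat S_N=I_{N_I},\qquad \widehat S_j\le I_{j'} .
\end{equation}
Indeed, if $t$ falls in an erased excursion we choose $j$ with $\widehat S_j=0$. The first inequality forces $N\in[\sqrt L/(4M),M\sqrt L]$.

\smallskip\noindent\emph{Chernoff bound.} The path $y$ is determined by $\widehat S$, $I$, the erased bridges and $O(m)$ integers recording positions, lengths and signs. There are $L^{O(m)}$ choices for these integers, which we now fix together with $j$ and $j'$. Set $\gl=T/N$. Combine \eqref{eq:sorted}, \eqref{eq:three} and Lemma~\ref{lem:meet} applied to $(\widehat S,I)$. For any $\theta\in[0,\theta_0]$, the total weight is at most
\[
\exp\Big(-\frac{\gl L}2-\frac K\gl+3\eta M\gl L-2(g-h)N_0-\frac{\theta D(w,w')-C_0\theta^2}\gl+o(\sqrt L)\Big),
\]
with $w=v-\gl(N-j)$ and $w'=v-\gl(N_I-j')$. Here $\gl L/2+K/\gl\ge\sqrt{2KL}$ and $3\eta M\gl L\le12\eta M^2T\sqrt L$.

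Let $\eps'>0$ be small in terms of $\eps$ and $M$. If $N_0\ge\eps'\sqrt L$, take $\theta=0$; since $g>h$, the term in $N_0$ is at most $-c'\sqrt L$. If $N_0<\eps'\sqrt L$, then $w$ lies in a compact subset of $(-s,v)$ determined by $\eps$ and $M$, and $|w-w'|\le\gl(N_0+2m)$. By \eqref{eq:D}, $D(w,w')$ is then bounded below by a positive constant, and a small $\theta$ makes the term in $\theta$ at most $-c'\sqrt L$. In both cases $c'>0$ does not depend on $\eta$. Choosing $\eta$ with $12\eta M^2T<c'/2$ completes the proof.
\end{proof}

\subsection{Step 7: conclusion}
Up to an error $O(e^{-c\sqrt L}\cZ_L^+)$, we may restrict $e^{-\beta L}Z^+_{L,\beta,\delta}$ to paths with a bead longer than $(1-\eps)L$. Such a path splits uniquely into a left part, that bead, and a right part. The two parts may be empty.

Let $\mathsf L^{e}_k(x)$ be the weight of the paths of length $k$ from $0$ to $x$ whose last stretch $\ell$ satisfies $e_1\ell\ge0$. Let $\mathsf R^{e}_k(x')$ be the weight of the paths of length $k$ from $x'$ whose first stretch $\ell$ satisfies $e_2\ell\le0$. Empty paths have weight $1$. Let $B^e_L(x,x')$ be the part of $B^e_L(x)$ that ends at $x'$. The restricted sum equals
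\begin{equation}\label{eq:decomp}
\sum_e\ \sum_{k_1+k_2<\eps L}\ \sum_{x,x'\ge0}\mathsf L^{e}_{k_1}(x)\,B^e_{L-k_1-k_2}(x,x')\,\mathsf R^{e}_{k_2}(x').
\end{equation}
Choose $b\in(s,2v)$. By Lemma~\ref{lem:tails} and \eqref{eq:V},
\[
\sum_x\mathsf L^{e}_k(x)e^{bx}\le Ce^{-c\sqrt k},\qquad \sup_{x'}\mathsf R^{e}_k(x')\le Ce^{-c\sqrt k}.
\]
For $k\le L/2$ we have $\cZ^+_{L-k}\le Ce^{Ck/\sqrt L}\cZ^+_L$, and $\cZ^+_{L-k}\sim\cZ^+_L$ for fixed $k$. In (Cr), $\cZ^+_{L-k}$ is taken here at the same $\delta$, that is, with parameter $\tau(1-k/L)^{1/6}$. If $k\le\eps L$ then $k/\sqrt L\le\sqrt{\eps k}$. So for small $\eps$, \eqref{eq:bead} shows that the terms of \eqref{eq:decomp} with $k_1+k_2=k$ add up to at most
\begin{equation}\label{eq:dom}
Ce^{-c\sqrt k}\,\cZ_L^+ .
\end{equation}

Fix $k_1$ and $k_2$, so that $x\le k_1$. For $x'>k_2$ the right part cannot reach the wall, and $\mathsf R^{e}_{k_2}(x')$ equals a constant $\mathsf R^{e}_{k_2}(\infty)$. By \eqref{eq:bead}, \eqref{eq:end} and dominated convergence,
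\[
\frac{e^{-\beta L}Z^+_{L,\beta,\delta}}{\cZ^+_L}\longrightarrow C^+=\sum_e\sum_{k_1,k_2,x\ge0}\mathsf L^{e}_{k_1}(x)\,k^e(x)\,\mathsf R^{e}_{k_2}(\infty).
\]
In (Cr), $\mathsf L$ is evaluated at $\tdc$ in the limit. The sum is finite and at least $k^{(1,1)}(0)>0$. This proves Theorem~\ref{th:main} for $\star=+$. Theorem~\ref{th:geom}(i) follows from \eqref{eq:dom} and Proposition~\ref{prop:one}. Part (ii) follows from (i) and \eqref{eq:end}. \qed

\subsection{Proof of Corollary~\ref{cor:contacts}}
We use $\bE^\star_{L,\beta,\delta}[e^{tQ}]=Z^\star_{L,\beta,\delta+t}/Z^\star_{L,\beta,\delta}$.

In (DC), only the constant in \eqref{eq:main} depends on $\delta$. The ratio therefore has a finite limit for every $t\in[0,\tdc-\delta)$. This gives tightness and exponential tails, and it identifies all subsequential limits, proving (i).

For (ii), take $\delta=\tdc$ and $\delta+t$ as in (Cr), so that $t\sim\tau e^{-\tdc}\kappa^{2/3}(2K^\star/L)^{1/6}$. Then
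\[
\log\bE^\star_{L,\beta,\tdc}[e^{tQ}]=\big(\mathrm a(\tau)-\mathrm a(0)\big)\,d^\star\kappa^{1/3}(2K^\star)^{-1/6}L^{1/6}+O(1).
\]
Chernoff's bound with small $\tau$ of either sign, and $\frac{d\mathrm a}{d\tau}(0)=1/|\mathrm a_1'|$, give the claim. Part (iii) follows in the same way with small fixed $t$; the derivative is positive by Remark~\ref{rem}. \qed

\section{Proof of Proposition~\ref{prop:boundary}}\label{sec:boundary}

At $\delta=\delta_c^+$ we have $g=h$. For a path from $0$, \eqref{eq:weight} and \eqref{eq:phi} then give
\[
\omega(y)=f(y_{n-1},y_n)\prod_{k=1}^n\widetilde p(y_{k-2},y_k),\qquad f(x,x')=r^{|x-x'|}e^{u(x+x')}.
\]
The product is the law of an irreducible Markov chain $Y_k=(y_{k-1},y_k)$ started at $(0,0)$. The kernel $\widetilde p$ is reversible for $\pi$. So $Y$ has the finite invariant measure $\pi\otimes\pi$, which gives mass $1$ to $(0,0)$.

The lengths $\sum(1+|\ell_k|)$ accumulated between successive visits to $(0,0)$ form a renewal process. It is aperiodic, because length $1$ is possible. By the cycle formula, its mean is the denominator in the statement. Decomposing at the last visit to $(0,0)$ writes $e^{-\beta L}Z^+_{L,\beta,\delta}$ as the convolution of the renewal sequence with a non-negative sequence. By the cycle formula again, the latter has total mass $\sum\pi(x)\pi(x')f(x,x')<\infty$. The renewal theorem concludes the proof. \qed

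\section{Proofs of technical results}\label{sec:tech}

\subsection{Proof of Proposition~\ref{prop:env}}\label{sec:env}
Let $\nu_\gl(x)=e^{-\gl x+\delta\ind_{\{x=0\}}}$ and
\begin{equation}\label{eq:T}
\cT_\gl f(x)=\sum_{z\ge0}p(z-x)\,\nu_\gl(z)f(z),\qquad x\in\N_0 .
\end{equation}
Then $W_n(\cdot,z;\gl)=\cT_\gl^n\ind_{\{z\}}$ and $G_n(\cdot;\gl,w)=\cT_\gl^ne^{w\cdot}$. Norms and scalar products are those of $\ell^2(\nu_\gl)$. For $\gl>0$ the operator $\cT_\gl$ is self-adjoint and Hilbert--Schmidt. It is non-negative because $p$ has a positive Fourier transform. Since its kernel is positive, the top eigenvalue $\mu$ is simple, with an eigenfunction of constant sign. Let $\mu_2$ be the second eigenvalue. By Appendix~\ref{app}, $\mu\le e^{h_\delta}$.

\subsubsection{An integral formula for the eigenfunctions}
Put $q=e^{-\gl}$ and
\[
F(\zeta)=(1-r)^{1+2\zeta/\gl}\prod_{j\ge0}\frac{1-rq^{j+1}e^{-\zeta}}{1-rq^je^{\zeta}} .
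\]
This function is meromorphic, with poles in $\beta/2+\gl\N_0+2\pi i\Z$. It satisfies $F(0)=1$ and, by \eqref{eq:L},
\begin{equation}\label{eq:funct}
F(\zeta)=e^{\cL(\zeta)}F(\zeta-\gl).
\end{equation}
For $|\Re\zeta|<\beta/2$, expanding the logarithms gives
\[
\log F(\zeta)=\frac{2\zeta}\gl\log(1-r)+\sum_{k\ge1}\frac{r^k}k\,\frac{(e^{k\zeta}-1)-q^k(e^{-k\zeta}-1)}{1-q^k}.
\]
Now $\frac1{1-q^k}=\frac1{k\gl}+\frac12+O(k\gl)$ and $\cL(\zeta)=\sum_k\frac{r^k}k(2\cosh k\zeta-2)$. Hence, locally uniformly in this strip,
\begin{equation}\label{eq:Fexp}
\log F(\zeta)=\frac1\gl\int_0^\zeta\cL+\frac12\cL(\zeta)+O(\gl).
\end{equation}
Let $\rho$ stay in a compact subset of $[0,\beta/2)$. For $|\theta|\le\pi$ the same series gives
\begin{equation}\label{eq:vert}
\log\frac{|F(\rho+i\theta)|}{F(\rho)}=-\sum_{k\ge1}\frac{r^k}k\,\frac{e^{k\rho}-q^ke^{-k\rho}}{1-q^k}\,(1-\cos k\theta)\le-\frac{c\rho\theta^2}\gl ,
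\end{equation}
where we kept only the term $k=1$. On the lines $\Im\zeta=\pm\pi$ one has $|e^{\cL(\zeta)}|\le c_\beta^{-2}$, and $e^{\cL(\zeta)}\to0$ as $\Re\zeta\to\infty$. By \eqref{eq:funct}, $F$ decays faster than any exponential along these lines. By \eqref{eq:funct}--\eqref{eq:vert},
\begin{equation}\label{eq:hor}
|F(a\pm i\pi)|\le CF(\rho)\,e^{-c\rho/\gl}\,c_\beta^{-2(a-\rho)/\gl},\qquad a\ge\rho .
\end{equation}

Let $\mathcal C_\rho$ be the boundary of $\{\Re\zeta>\rho,\ |\Im\zeta|<\pi\}$, oriented upwards on its vertical side. Define the real function
\[
\cA(t)=\frac1{2\pi i}\int_{\mathcal C_\rho}F(\zeta)e^{-t\zeta}\,d\zeta,\qquad t\in\R .
\]
It does not depend on $\rho<\beta/2$, and $\cA(t)\to0$ as $t\to\infty$. Write $\Delta f(t)=f(t+1)-2f(t)+f(t-1)$. The operator $1-\kappa\Delta$ multiplies the integrand by $e^{-\cL(\zeta)}$, so \eqref{eq:funct} gives
\[
(1-\kappa\Delta)\cA(t)=e^{-\gl t}\cA(t).
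\]

By Lemma~\ref{lem:rec}, an eigenfunction of $\cT_\gl$ with eigenvalue $e^{-\gl\xi}$ solves the same recurrence as $x\mapsto\cA(x-\xi)$. It also tends to $0$, being the convolution of $p$ with a summable function. The Wronskian of the two solutions is constant, hence zero. Consequently, whenever $\cA(\cdot-\xi)$ is not identically zero on $\N_0$, the number $e^{-\gl\xi}$ is an eigenvalue if and only if
\begin{equation}\label{eq:bc}
\cA(-1-\xi)=\vartheta\,\cA(-\xi),\qquad \vartheta=r+e^{\gl\xi}(e^\delta-1)/\kappa .
\end{equation}
The eigenfunction is then $\cA(\cdot-\xi)$. The non-vanishing condition follows from \eqref{eq:airy} and \eqref{eq:saddle} in the ranges where we need it.

Write $\mu=e^{-\gl\xi_1}$ and $\psi=\cA(\cdot-\xi_1)$. We claim that, in each regime, there are $\mathsf b\in\R$ and $C_3,C_4>0$ such that
\begin{gather}
\log\mu=h+\sa_\gl\kappa^{1/3}\gl^{2/3}+\mathsf b\gl+o(\gl),\qquad \mu_2\le\mu\,e^{-c\gl^{2/3}},\label{eq:s1}\\
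\frac{\psi(x)}{\psi(0)}\to\phi(x),\qquad \frac{\psi(x)}{\psi(0)}\le C(1+x)\quad\text{for all }x\ge0,\label{eq:s2}\\
\frac{\psi(0)^2}{\|\psi\|^2}\sim C_3\gl^{\gamma^\circ},\qquad \frac{\psi(0)\,F(u)e^{\xi_1u}}{\|\psi\|^2}\sim C_4\gl^{\gamma^+}.\label{eq:s3}
\end{gather}

\subsubsection{The regimes {\rm(DC)} and {\rm(Cr)}}
Here $u=0$, so $F(u)e^{\xi_1u}=1$. Let $\eps=(\gl/\kappa)^{1/3}$ and $\cB(t)=\eps^{-1}\cA(t/\eps)$. Take $\rho=\eps$, and write $\zeta=\eps\zeta'$ with $\zeta'=1+i\theta$ on the vertical side. Since $\cL(\zeta)=\kappa\zeta^2+O(\zeta^4)$, \eqref{eq:Fexp} gives
\[
F(\eps\zeta')=e^{\zeta'^3/3}\big(1+O(\eps^2|\zeta'|^5)\big),\qquad|\theta|\le\eps^{-1/4}.
\]
By \eqref{eq:vert}, $|F(\eps\zeta')|\le Ce^{-c\theta^2}$ on the whole vertical side. By \eqref{eq:hor}, the horizontal sides are negligible. Recall that $\Ai(t)=\frac1{2\pi i}\int_{1+i\R}e^{\zeta'^3/3-t\zeta'}d\zeta'$. For fixed $k$ and $M$ we obtain
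\begin{equation}\label{eq:airy}
\cB^{(k)}(t)=\Ai^{(k)}(t)+O(\eps^2e^{-t})\qquad\text{uniformly in }t\ge-M .
\end{equation}

Write eigenvalues as $e^{\kappa\eps^2t}$, that is, $t=-\eps\xi$. Since $h_\delta=O(\eps^2)$, all of them have $t\le M$ for some fixed $M$. Condition \eqref{eq:bc} reads $\vartheta\cB(t)-\cB(t-\eps)=0$. With $\sigma=(e^{\tdc}-e^\delta)/\kappa$, we have $\vartheta=r+e^{-\kappa\eps^2t}(1-r-\sigma)$. In the two expansions below, the errors hold in $C^1([-M,M])$.

In (DC), $\sigma>0$ is fixed and the condition is
\[
-\sigma\Ai(t)+\eps\Ai'(t)+O(\eps^2)=0 .
\]
Its largest root is $t_1=\mathrm a_1+\eps/\sigma+O(\eps^2)$.

In (Cr), $\sigma=-\tau_\gl\eps$. Divide by $\eps$, and use $\Ai''(t)=t\Ai(t)$ and $\kappa(1-r)+\frac12=\frac{c_\beta}2$. The condition becomes
\[
\Ai'(t)+\tau_\gl\Ai(t)-\eps\,\tfrac{c_\beta}2\,t\Ai(t)+O(\eps^2)=0 .
\]
Its largest root is $t_1=\sa_\gl+\eps\,\frac{c_\beta}2\,\frac{\sa_\gl}{\sa_\gl-\tau_\gl^2}+O(\eps^2)$.

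In both cases the limiting zero is simple, so there is no other root in $[t_1-c,M]$. This proves \eqref{eq:s1}.

Next, $\psi(x)=\eps\cB(t_1+\eps x)$, and \eqref{eq:airy} gives $\|\psi\|^2\sim\eps\int_{\sa_\gl}^\infty\Ai^2$. In (DC) it gives $\psi(x)\sim\eps^2\Ai'(\mathrm a_1)(x+1/\sigma)$ for fixed $x$, and $\psi(x)\le C\eps^2(1+x)$ because $\cB'$ is bounded. In (Cr) it gives $\psi(x)\sim\eps\Ai(\sa_\gl)$ and $\psi(x)\le C\eps$. These estimates are \eqref{eq:s2} and \eqref{eq:s3}, with $(\gamma^\circ,\gamma^+)=(1,\frac13)$ in (DC) and $(\frac13,0)$ in (Cr).

\subsubsection{The regime {\rm(AC)}}
The Rayleigh quotient of $\phi(x)=e^{-ux}$ shows that $\mu\ge e^h-C\gl$. Thus $\xi_1=-h/\gl+O(1)$. If $f(0)=0$, then $\langle f,\cT_\gl f\rangle\le\sum_x\nu_\gl(x)^2f(x)^2\le\|f\|^2$. The min-max principle gives $\mu_2\le1<e^h$.

Take $\rho=u$. As $\cL(u)=h$, \eqref{eq:Fexp} shows that for fixed $\theta$
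\[
\frac{F(u+i\theta\sqrt\gl)\,e^{i\theta\sqrt\gl\,\xi_1}}{F(u)}\longrightarrow e^{-\cL'(u)\theta^2/2}.
\]
With \eqref{eq:vert} and \eqref{eq:hor}, this gives for fixed $x$
\begin{equation}\label{eq:saddle}
\psi(x)\sim\Big(\frac{\gl}{2\pi\cL'(u)}\Big)^{1/2}F(u)\,e^{\xi_1u}\,e^{-ux},
\end{equation}
and $\psi(x)\le C\psi(0)e^{-ux}$ for all $x\ge0$. This proves \eqref{eq:s2} and \eqref{eq:s3}, with $(\gamma^\circ,\gamma^+)=(0,-\frac12)$.

Finally, multiply $\cT_\gl\psi=\mu\psi$ by $\nu_0\phi$, sum over $x$, and use $\cT_0\phi=e^h\phi$. This yields
\[
\mu e^{-h}=\frac{\sum_xe^{-\gl x}\nu_0(x)\phi(x)\psi(x)}{\sum_x\nu_0(x)\phi(x)\psi(x)}=1-\gl\,\frac{\sum_xx\,\nu_0(x)\phi(x)^2}{\sum_x\nu_0(x)\phi(x)^2}+o(\gl),
\]
which completes \eqref{eq:s1}.

\subsubsection{From the ground state to the partition functions}
By Cauchy--Schwarz, $\sup_x|\cT_\gl f(x)|\le C\|f\|$. For $k\ge c/\gl$, the gap in \eqref{eq:s1} therefore gives, uniformly in $x$,
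\begin{equation}\label{eq:spec}
\cT_\gl^kf(x)=\mu^k\,\frac{\psi(x)\langle\psi,f\rangle}{\|\psi\|^2}+O\big(\mu^ke^{-c\gl^{-1/3}}\|f\|\big).
\end{equation}
Taking $f=\ind_{\{z\}}$ and using \eqref{eq:s1}--\eqref{eq:s3} proves \eqref{eq:W} and its upper bound.

The function $e^{w\cdot}$ is not in $\ell^2(\nu_\gl)$, so \eqref{eq:Gsharp} needs more care. Let $w'=w-\gl$ and $\rho'\in(w,\beta/2)$. Summing under the integral gives
\[
\sum_{x\ge0}\psi(x)e^{w'x}=\frac1{2\pi i}\int_{\mathcal C_{\rho'}}\frac{F(\zeta)e^{\xi_1\zeta}}{1-e^{w'-\zeta}}\,d\zeta .
\]
Move the contour to $\mathcal C_\rho$, with $\rho=\eps$ or $\rho=u$ as above. We pick up the residue $F(w')e^{\xi_1w'}$. By \eqref{eq:vert} and \eqref{eq:hor}, both the remaining integral and $\psi(0)$ are $O(F(\rho)e^{\xi_1\rho})$. By \eqref{eq:Fexp} and $\int_u^w(\cL-h)\ge c$, this is smaller than the residue by a factor $e^{-c/\gl}$. Hence, for some $C_5>0$,
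\begin{equation}\label{eq:proj}
\langle\psi,e^{w\cdot}\rangle\sim C_5\,F(u)e^{\xi_1u}\,\Xi,\qquad \Xi:=\mu^{-(w-u)/\gl}\exp\Big(\frac1\gl\int_u^w\cL\Big).
\end{equation}

Now let $n_0=\lceil w/\gl\rceil$ and $f=\cT_\gl^{n_0}e^{w\cdot}$. By Lemma~\ref{lem:G}, $f$ is bounded:
\[
\sup_xf(x)\le\frac C\gl\exp\Big(\frac{u_\delta h_\delta}\gl+\frac1\gl\int_{u_\delta}^w\cL\Big)\le\frac C\gl\,\mu^{n_0}\,\Xi .
\]
The second inequality uses \eqref{eq:s1} and, in (Cr), $u_\delta h_\delta=O(\gl)$. Thus $\|f\|\le C\gl^{-3/2}\mu^{n_0}\Xi$. By Tonelli's theorem, $\langle\psi,f\rangle=\mu^{n_0}\langle\psi,e^{w\cdot}\rangle$. Since $\lim w<T$, we may apply \eqref{eq:spec} with $k=n-n_0$. With \eqref{eq:s3} and \eqref{eq:proj} we get, uniformly in $x$,
\[
G_n(x;\gl,w)=\mu^n\,\Xi\,\Big[\big(C_4C_5+o(1)\big)\gl^{\gamma^+}\frac{\psi(x)}{\psi(0)}+O\big(\gl^{-3/2}e^{-c\gl^{-1/3}}\big)\Big].
\]
Insert \eqref{eq:s1} and \eqref{eq:s2}, noting that $\sa_\gl u=0$ in every regime. This proves \eqref{eq:Gsharp} and its upper bound. \qed

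\subsection{Proof of Lemma~\ref{lem:llt}}\label{sec:llt}
Let $|\theta|_*$ be the distance from $\theta$ to $2\pi\Z$. Each increment gives mass at least $c$ to both $0$ and $1$. Its characteristic function therefore has modulus at most $e^{-c|\theta|_*^2}$. So the characteristic function of $Y$ at $(\theta_1,\theta_2)\in[-\pi,\pi]^2$ has modulus at most $e^{-c\Sigma}$, where $\Sigma=\sum_{j=1}^k|j\theta_1+\theta_2|_*^2$. We claim that, for $k\ge2$,
\[
\Sigma\ge c\min\big(k,\ k^3\theta_1^2+k\theta_2^2\big).
\]
If $|\theta_2|>2k|\theta_1|$, every term is at least $\theta_2^2/4$. Otherwise choose $1\le l\le k/2$ with $|l\theta_1|_*\ge c\min(1,k|\theta_1|)$. The terms of indices $j$ and $j+l$ add up to at least $|l\theta_1|_*^2/2$, and summing over $j\le k/2$ proves the claim.

Fourier inversion now gives the bound $Ck^{-2}$. By Lyapunov's theorem, the centered and rescaled vector $Y$ converges to a Gaussian vector with covariance matrix
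\[
\int_0^1\cL''(f(t))\begin{pmatrix}(1-t)^2&1-t\\1-t&1\end{pmatrix}dt ,
\]
which is positive definite. The claim allows dominated convergence in the rescaled inversion formula, and the local limit theorem follows. \qed

\appendix
\section{The wetting model}\label{app}

\begin{lemma}\label{lem:rec}
Let $\gl\ge0$, $\mu>0$, and let $f:\N_0\to\R$ grow at most linearly. Set $f(-1)=\vartheta f(0)$, where $\vartheta=r+(e^\delta-1)/(\kappa\mu)$. Then $\cT_\gl f=\mu f$ if and only if
\[
(1-\kappa\Delta)f(x)=\mu^{-1}e^{-\gl x}f(x)\qquad\text{for all }x\ge0 .
\]
\end{lemma}

\begin{proof}
One checks that $(1-\kappa\Delta)p=\ind_{\{0\}}$. Hence $1-\kappa\Delta$ and convolution with $p$ are inverse to each other on functions of at most linear growth on $\Z$. Extend $f|_{\N_0}$ to a function $\bar f$ by $\bar f(x)=r^{|x|}f(0)$ for $x<0$. Then $\cT_\gl f=\mu f$ is equivalent to $\mu\bar f=p*(\nu_\gl f\ind_{\N_0})$, that is, to $\mu(1-\kappa\Delta)\bar f=\nu_\gl f\ind_{\N_0}$ on $\Z$. This holds automatically for $x<0$, and it is the stated recurrence for $x\ge1$. At $x=0$ it is also the stated recurrence, because $(1-\kappa\Delta)\bar f(0)=(1-\kappa\Delta)f(0)+\mu^{-1}(e^\delta-1)f(0)$.
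\end{proof}

Apply the lemma with $\gl=0$, $\mu=e^{h_\delta}$ and $f=\phi$, all taken at the actual $\delta$. For $\delta\le\tdc$ we find $\vartheta=1-(e^{\tdc}-e^\delta)/\kappa$. For $\delta\ge\tdc$, the relation $re^{u_\delta}=1-e^{-\delta}$ and \eqref{eq:L} give $\vartheta=e^{u_\delta}$. In both cases $\cT_0\phi=e^{h_\delta}\phi$, so $\widetilde p$ is a Markov kernel. Since $\cT_\gl\phi\le e^{h_\delta}\phi$, the Schur test shows that $\cT_\gl$ has norm at most $e^{h_\delta}$ on $\ell^2(\nu_\gl)$. Together with $\sup_x|\cT_\gl f(x)|\le C\|f\|$, this gives
\begin{equation}\label{eq:Wbound}
W_n(x,0;\gl)\le Ce^{h_\delta n}\qquad\text{for all }n,x,\gl\ge0 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:G}]
Put $w_j=(w-(n-j+1)\gl)^+$, so that $w_{n+1}=w$ and $w_j-w_{j+1}\ge-\gl$. For a non-negative trajectory and $0\le t\le n$, summation by parts gives
\[
-\gl\sum_{j=t+1}^nX_j+wX_n\le w_{t+1}X_t+\sum_{j=t+1}^nw_j(X_j-X_{j-1}).
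\]
Trajectories with no zero at times $1,\dots,n$ therefore contribute at most $e^{w_1x}\prod_je^{\cL(w_j)}$. By \eqref{eq:Wbound}, those whose last zero is at time $t\ge1$ contribute at most $Ce^{h_\delta t}\prod_{j>t}e^{\cL(w_j)}$. Both $h_\delta$ and $\cL(w_j)$ are at most $\cL(w_j\vee u_\delta)$, and summing over $t$ gives the claim.
\end{proof}

\end{document}
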